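\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\grad}{grad}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hs}{\mathcal{H}}

\begin{document}

\title[Large deformations of extremal almost-K\"ahler metrics]{\bf Stability under large deformations of extremal almost-K\"ahler metrics in dimension $4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lejmi proved that an extremal K\"ahler metric on a compact $4$-manifold persists, for a short time and under a cohomological hypothesis, along a path of compatible almost-complex structures invariant under a maximal hamiltonian torus. We show that no smallness is needed when the torus has dimension $2$: if one invariant compatible almost-complex structure is extremal, then every one is equivariantly diffeomorphic to an extremal one. In the non-integrable case the extremal metric is never unique. For maximal tori of dimension $0$ or $1$, we show that the restriction to a short time cannot be removed.
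\end{abstract}

\maketitle

\section{Introduction}

Let $(M,\omega)$ be a compact connected symplectic manifold, and let $AK_\omega$ be the space of almost-complex structures $J$ for which $g=\omega(\cdot,J\cdot)$ is a Riemannian metric. By the work of Fujiki \cite{fuj} and Donaldson \cite{don97}, the hermitian scalar curvature $s^\nabla$ is a moment map for the action of $Ham(M,\omega)$ on $AK_\omega$. The critical points of its $L^2$-norm are the {\it extremal almost-K\"ahler metrics} \cite{lej1}. The integrable ones are the extremal K\"ahler metrics of Calabi.

The role of the complexified orbit of $J$ is played by the $J$-compatible symplectic forms cohomologous to $\omega$. Moser's Lemma turns each of them into an element of $AK_\omega$ diffeomorphic to $J$, and the basic question is whether one of these is extremal. For integrable $J$, much is known about openness \cite{fuj-sch,leb-sim} and existence \cite{che-che,he}. In particular, the question is settled on toric surfaces \cite{don09,cls2,che-che,he}.

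For a given non-integrable $J$, the general existence results that we know of are perturbative. Let $\dim M=4$, let $T$ be a maximal torus in $Ham(M,\omega)$, and let $J_t$ be a path in the space $AK_\omega^T$ of $T$-invariant structures, with $J_0$ extremal and K\"ahler. Lejmi \cite[Theorem 1.1]{lej2} proved that, {\it for small $t$}, there is a smooth family of extremal $\tilde J_t\in AK^T_\omega$ with $\tilde J_t$ equivariantly diffeomorphic to $J_t$. He assumes that the dimension $h^-_{J_t}$ of the space of closed $J_t$-anti-invariant $2$-forms is $b^+(M)-1$, which is automatic if $T$ is non-trivial or if the $J_t$ are integrable. In \cite{lej3} he obtained a similar result near certain Hermite--Einstein almost-K\"ahler metrics. Going beyond small $t$ requires a priori estimates. These are delicate even for the Calabi--Yau equation, where they were conjectured by Donaldson \cite{don06} and reduced to a bound on an almost-K\"ahler potential in \cite{wei,twy}.

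We prove such estimates when $\dim T=2$. As a result, neither the smallness of $t$ nor the integrability of the initial metric is needed for existence.

\begin{theorem}\label{th1}
Let $(M,\omega)$ be a compact connected symplectic $4$-manifold and $T$ a $2$-dimensional torus in $Ham(M,\omega)$. Suppose that $AK^T_\omega$ contains an extremal almost-K\"ahler metric, integrable or not.
\begin{enumerate}
\item Every $J\in AK^T_\omega$ is equivariantly diffeomorphic to an extremal $\tilde J\in AK^T_\omega$, by a diffeomorphism isotopic to the identity.
\item Let $J_t$, $t\in[0,1]$, be any smooth path in $AK^T_\omega$ with $J_0$ extremal and K\"ahler. There is a compact connected set of pairs $(t,\tilde J)\in[0,1]\times AK^T_\omega$, with $\tilde J$ extremal and equivariantly diffeomorphic to $J_t$, which contains $(0,J_0)$ and projects onto $[0,1]$. For small $t$ it is a smooth family.
\item If $J$ is not integrable, there are uncountably many $\tilde J$ as in {\rm(1)}, no two of which are related by a symplectomorphism.
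\end{enumerate}
\end{theorem}

Here $M$ is toric, with a moment map $z$ onto a polygon $P$. Part (1) is a special case of the following correspondence of Yau--Tian--Donaldson type. Uniform K-stability is recalled in Definition \ref{def1}. It does not involve $J$.

\begin{theorem}\label{th2}
Let $(M,\omega,T)$ be a compact toric symplectic $4$-manifold, $J\in AK_\omega^T$ and $A\in C^\infty(P)$. Then $J$ is equivariantly diffeomorphic to an element of $AK^T_\omega$ with $s^\nabla=A(z)$ if and only if $(P,A)$ is uniformly K-stable.
\end{theorem}

The assumption on the dimension of $T$ is sharp.

\begin{theorem}\label{th3}
For $r=0$ and for $r=1$, there exist a compact symplectic $4$-manifold $(M,\omega)$, a maximal torus $T\subset Ham(M,\omega)$ of dimension $r$, and a smooth path of integrable $J_t\in AK^T_\omega$, $t\in[0,1]$, such that $J_0$ is extremal but $J_1$ is not equivariantly diffeomorphic to any extremal element of $AK^T_\omega$.
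\end{theorem}

\begin{remark}
(i) The paths in Theorem \ref{th3} satisfy all the hypotheses of \cite[Theorem 1.1]{lej2}. So $2$ is the only dimension of $T$ for which the existence statement of that theorem always extends to all $t$.

\noindent(ii) For integrable $J$, Theorem \ref{th2} is known \cite{don09,cls1,cls2,che-che,he}, and Theorem \ref{th1}(1) is due to Legendre \cite{leg}. It is also well known that one toric extremal metric can be perturbed to an infinite-dimensional family of extremal almost-K\"ahler metrics \cite{don02,lej1}. That construction changes the diffeomorphism class of $J$, which is prescribed here.

\noindent(iii) The formal picture described in \cite{lej2} suggests that the extremal metric in a complexified orbit is unique; see also the questions in \cite{twwz}. With the above notion of orbit, Theorem \ref{th1}(3) shows that this fails.

\noindent(iv) We do not prove that the connected set in Theorem \ref{th1}(2) is a graph over all of $[0,1]$. Our argument allows it to fold.
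\end{remark}

No K-energy is available in our setting, and Sections \ref{sec3} and \ref{sec4} provide a replacement. In Section \ref{sec3} we show that the metric is dominated by the Hessian of a convex function, which stability controls. In Section \ref{sec4} we construct a potential and use it to bound the volume form. The higher estimates in Section \ref{sec5} adapt those of Chen--Cheng \cite{che-che}. The theorems are proved in Section \ref{sec6}.

\section{Preliminaries}\label{sec2}

We use $J\alpha=-\alpha\circ J$ on $1$-forms and $\Delta=\dv\grad$ on functions. The superscripts $J,\pm$ denote the $J$-invariant and $J$-anti-invariant parts of a $2$-form. In dimension $4$, the hermitian Ricci form $\rho^\nabla$ and the hermitian scalar curvature are related by $s^\nabla\omega^2=4\rho^\nabla\wedge\omega$.

Let $\omega'$ be a second $J$-compatible symplectic form, with metric $g'$, Laplacian $\Delta'$ and hermitian scalar curvature $s'$. Put
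\begin{equation*}
\omega'^2=e^F\omega^2,\qquad \sigma=\tr_\omega\omega',\qquad \tau=\tr_{\omega'}\omega=e^{-F}\sigma,
\end{equation*}
where $\tr_\omega\omega=2$. We need two facts from Tosatti--Weinkove--Yau \cite[Section 3]{twy}:
\begin{align}
s'&=-\Delta'F+2\tr_{\omega'}\rho^\nabla,\qquad\text{where }\Delta'F=\tr_{\omega'}dJdF,\label{ricci}\\
\Delta'\log\sigma&\ge\frac{\Delta F}{\sigma}-C\tau.\label{twy}
\end{align}
The constant $C$ depends only on the curvature and the Nijenhuis tensor of $(J,g)$.

\subsection{The orbit space}
From now until \S\ref{examples}, $(M,\omega,T)$ is a compact toric $4$-manifold, so $b_1=0$ and $b^+=1$. Let $X_1,X_2$ generate $T=\R^2/2\pi\mathbb Z^2$, with $\omega(X_i,\cdot)=-dz^i$. The image of $z$ is $P=\bigcap_a\{\ell_a\ge0\}$, where $\ell_a$ is affine and $\nu_a=d\ell_a$ is the primitive normal to the edge $E_a$. We arrange that $0$ lies in the interior $P^\circ$.

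Invariant functions are regarded as functions on $\Sigma=M/T$, and $z$ is a global coordinate system on $\Sigma$. We write $\Sigma^\circ$ for its interior and $o$ for the point $z=0$. Affine coordinates are {\it adapted} if $z^1=\ell_a$ near an interior point of $E_a$, or if $(z^1,z^2)=(\ell_a,\ell_b)$ near a vertex. The basis $X_i$ is then changed accordingly.

Fix $J\in AK^T_\omega$. Let $e^i$ be the projection of $-JX_i$ to $\Sigma$, and $\theta_i$ the dual coframe on $\Sigma^\circ$. Define
\begin{equation*}
[e^i,e^j]=N^{ij}_ke^k,\qquad (\Hs f)^{ij}=\tfrac12(e^ie^jf+e^je^if),\qquad e^\xi=\xi_ie^i .
\end{equation*}
These objects depend only on $J$.

Let $\mathcal A_J$ be the convex set of $T$-invariant $J$-compatible symplectic forms cohomologous to $\omega$. An element $\omega'=\omega+d\alpha$, with $\alpha$ invariant, has the moment map $x^i=z^i+\alpha(X_i)$. Moser's Lemma gives an equivariant $\Phi$, isotopic to the identity, with $\Phi^*\omega'=\omega$ and $x\circ\Phi=z$. So $x$ is a second coordinate system on $\Sigma$ with image $P$, and $dx=e^Fdz$ as measures. If $s'=A(x)$, then $\Phi^*J\in AK_\omega^T$ has $s^\nabla=A(z)$.

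Write $\partial_i=\partial/\partial x^i$ and
\begin{equation*}
K^{ij}=g(X_i,X_j),\qquad H^{ij}=g'(X_i,X_j),\qquad G=H^{-1}.
\end{equation*}
Since $-JX_i$ is both the $g$-gradient of $z^i$ and the $g'$-gradient of $x^i$, we have
\begin{equation*}
e^iz^j=K^{ij},\quad e^i=H^{ij}\partial_j,\quad \theta_i=G_{ij}dx^j,\quad \Delta'f=\partial_i(e^if)=\tr(G\,\Hs f).
\end{equation*}
Moreover $e^F=\det H/\det K$, $\sigma=\tr(K^{-1}H)$, $\tau=\tr(GK)$ and $\int\tau\,dx=2|P|$. We denote by $|\cdot|_H$ the tensor norm in which lower indices are contracted with $H$ and upper indices with $G$. The norm $|\cdot|_K$ is defined in the same way.

Put $r^i=\Delta'x^i=\partial_jH^{ij}$ and $r_0^i=\Delta z^i$. The contraction of $X_i$ with the hermitian Ricci form of $g'$ is $\frac12dr^i$ \cite{lej1}. Taking the trace gives the Abreu--Donaldson formula \cite{don02,lej1}, which is the first identity below. The second compares the divergences of $e^i$ for $dx$ and $dz$.
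\begin{equation}\label{abreu}
s'=-\partial_ir^i=-\partial_i\partial_jH^{ij},\qquad r^i=e^iF+r_0^i .
\end{equation}

\subsection{Behaviour at the boundary}
Unless another argument is shown, $\ell_a$ means $\ell_a(z)$. Put
\begin{equation*}
\delta=\prod_a\ell_a,\qquad y=\sum_a\nu_a\log\ell_a,\qquad D_R=\{|y|\le R\}.
\end{equation*}
The map $y$ is the gradient of a bounded strictly convex function of $z$. It is a diffeomorphism $\Sigma^\circ\to\R^2$, and $1+|y|$ is comparable to $1+|\log\delta|$.

We recall the standard boundary conditions. They follow from the equivariant Darboux theorem and do not use integrability (cf. \cite{acgt}). The matrix $K$ is smooth on $P$, with $K\nu_a=0$ on $E_a$ and $K(\nu_a,\nu_a)=2\ell_a+O(\ell_a^2)$. In adapted coordinates it is comparable to $\diag(z^1,1)$, resp. $\diag(z^1,z^2)$. Consequently $\det K/\delta$ is smooth and positive on $P$, we have $K\ge c\,\delta I$, and $K^{-1}-\frac12\sum\nu_a\otimes\nu_a/\ell_a$ is smooth on $P$. The last fact says that
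\begin{equation}\label{theta}
\theta_i=\tfrac12dy_i+\vartheta_i,\qquad\text{with $\vartheta_i$ a smooth $1$-form on $\Sigma$.}
\end{equation}
The matrix $H$ satisfies the same boundary conditions in the variable $x$. In particular $\langle\nu_a,r\rangle=\langle\nu_a,r_0\rangle=2$ on $E_a$.

\begin{lemma}\label{lem-bdry}
\begin{enumerate}
\item The matrix $(e^iy_k)$ and its inverse are smooth on $\Sigma$, and $N^{ij}_k\in\delta\,C^\infty(\Sigma)$.
\item The matrices $(e^ie^j\log\ell_a)$ and $(e^ir_0^j)$ are bounded for $|\cdot|_K$.
\item For $0<\kappa\le1$, the function $\psi=\sum_a\ell_a^\kappa$ satisfies $\Hs\psi\ge c\,\delta^\kappa I-CK$.
\item For fixed $\xi\neq0$, the orbits of $e^\xi$ have bounded length in the coordinates $z$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The matrix $e^iy_k=\sum_a\nu_{a,k}(K\nu_a)^i/\ell_a$ is smooth. Its determinant is $\det K\cdot\det(\sum\nu_a\otimes\nu_a/\ell_a)$, which is bounded below. In adapted coordinates along $E_a$, the field $e^1$ vanishes, $e^2$ is tangent to $E_a$, and $e^1y=2\nu_a$ is constant. So $[e^1,e^2]y$ vanishes on every edge.

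(2) Both matrices have the form $S^{ij}=e^iV^j$, where $V$ is smooth on $\Sigma$ and $\langle\nu_b,V\rangle$ is constant on $E_b$ for each $b$. Hence $S\nu_b=S^t\nu_b=0$ on $E_b$. Near a vertex this gives $S^{11}=O(z^1)$, $S^{22}=O(z^2)$ and $S^{12},S^{21}=O(z^1z^2)$. Near an interior point of an edge, all entries except $S^{22}$ are $O(z^1)$.

(3) We have $\Hs\ell_a^\kappa=\kappa\ell_a^\kappa\,\Hs\log\ell_a+\kappa^2\ell_a^\kappa(e\log\ell_a)^{\otimes2}$. Now use (2), the bound $\ell_a\ge c\delta$, and the inequality $\sum_a(e\log\ell_a)^{\otimes2}\ge cI$, which follows from (1).

(4) The orbits are projections of gradient lines of the Morse--Bott function $f=\langle\xi,z\rangle$ on $M$. Since $|df|^2_g$ is at least a constant times the distance from $f$ to the finite set of critical values, their length $\int df/|df|_g$ is bounded.
\end{proof}

By (\ref{abreu}) we have $-s'=\Delta'F+G_{ij}e^jr_0^i$, so part (2) gives
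\begin{equation}\label{lapF}
|\Delta'F+s'|\le C\tau .
\end{equation}

\section{Toric extremal almost-K\"ahler metrics}\label{sec3}

Let $d\mu$ be the measure on $\partial P$ equal on $E_a$ to arc length divided by $|\nu_a|$. Following Donaldson \cite{don02}, for $A\in C^\infty(P)$ we put
\begin{equation*}
L_A(f)=2\int_{\partial P}f\,d\mu-\int_PAf\,dx .
\end{equation*}
If $s'=A(x)$, two integrations by parts in (\ref{abreu}) give
\begin{equation}\label{ibp}
L_A(f)=\int_P\tr(H\,D^2f)\,dx,\qquad f\in C^\infty(P).
\end{equation}
This also holds for $f=\ell_a(x)\log\ell_a(x)$: replace $\ell_a$ by $\ell_a+\epsilon$ and use dominated convergence.

\begin{definition}\label{def1}
The pair $(P,A)$ is {\it uniformly K-stable} if $L_A$ vanishes on affine functions and there is $\lambda>0$ such that $L_A(f)\ge\lambda\int_{\partial P}f\,d\mu$ for all convex $f\in C^0(P)\cap C^\infty(P^\circ)$ with $f\ge f(0)=0$.
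\end{definition}

The set of such $A$ is convex, and $\lambda$ can be chosen uniformly along a segment. There is a unique affine function $A_P$ for which $L_{A_P}$ vanishes on affine functions. An element of $AK^T_\omega$ is extremal exactly when $s^\nabla$ is affine in $z$ \cite{lej1}, that is, by (\ref{ibp}), when $s^\nabla=A_P(z)$.

The next statement is due to Chen--Li--Sheng \cite{cls1} and Legendre \cite{leg}. We include the short proof.

\begin{proposition}\label{prop-nec}
If some element of $AK^T_\omega$ has $s^\nabla=A(z)$, then $(P,A)$ is uniformly K-stable.
\end{proposition}
\begin{proof}
By (\ref{ibp}), $L_A$ vanishes on affine functions. Applying (\ref{ibp}) to $f(t\,\cdot)$ and letting $t\uparrow1$ gives $L_A(f)\ge\int\tr(H\,D^2f)$ for $f$ as in Definition \ref{def1}. Suppose that such functions $f_k$ satisfy $\int_{\partial P}f_k=1$ and $L_A(f_k)\to0$. A subsequence converges locally uniformly in $P^\circ$. The limit has zero Hessian, so it is $0$. As $f_k$ is nondecreasing along rays, $\int_{P\setminus tP}f_k\le C(1-t)$. Hence $\int_Pf_k\to0$ and $L_A(f_k)\to2$, a contradiction.
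\end{proof}

\subsection{A convex majorant}
From here to the end of Section \ref{sec5}, $(P,A)$ is uniformly K-stable, $q\in P^\circ$, and $\omega'\in\mathcal A_J$ solves
\begin{equation}\label{main}
s'=A(x),\qquad x(o)=q .
\end{equation}
The positive constants $C,c$ do not depend on $\omega'$. They are also uniform when $(J,A,q)$ runs over a compact smooth path along which $\lambda$ is fixed.

In the K\"ahler case $G$ is the Hessian of a convex function. In general the obstruction is the pair of $2$-forms $d\theta_i$. The key point is that their total mass does not depend on the coordinates $x$.

\begin{proposition}\label{prop-u}
There is a convex $u\in C^0(P)\cap C^\infty(P^\circ)$ with $u\ge u(0)=0$ and
\begin{equation*}
G\le D^2u,\qquad\int_{\partial P}u\,d\mu\le C,\qquad|y-2\nabla u(x)|\le C .
\end{equation*}
\end{proposition}
\begin{proof}
Write $d\theta_i=m_i\,dx^1\wedge dx^2$. By (\ref{theta}), $m_i$ is smooth on $P$ and $\int|m_i|\,dx=\int|d\vartheta_i|\le C$. Extend $m_i$ to a smooth compactly supported function on $\R^2$, keeping such a bound. Choose smooth functions $n_i$ on $\R$ with
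\begin{equation*}
n_1(x^1)\ge\int|m_1|\,dx^2,\qquad n_2(x^2)\ge\int|m_2|\,dx^1,\qquad\int n_i\le C,
\end{equation*}
and set
\begin{equation*}
S_1=n_1(x^1)+\int_{-\infty}^{x^2}m_1(x^1,t)\,dt,\qquad S_2=n_2(x^2)-\int_{-\infty}^{x^1}m_2(t,x^2)\,dt .
\end{equation*}
Then $0\le S_i\le2n_i(x^i)$, and the forms $\theta_1+S_1dx^1$ and $\theta_2+S_2dx^2$ are closed. So the symmetric matrix $G+\diag(S_1,S_2)$ is the Hessian of a function $u$, and $u-\frac12\sum\ell_a(x)\log\ell_a(x)$ is smooth on $P$. Subtract an affine function so that $u\ge u(0)=0$. The matrix $\diag(2n_1,2n_2)$ is the Hessian of a smooth function $u_1$ with $|u_1|\le C$ on $P$. By stability and (\ref{ibp}),
\begin{equation*}
\lambda\int_{\partial P}u\,d\mu\le L_A(u)\le\int_P\tr\big(H(G+D^2u_1)\big)dx=2|P|+L_A(u_1)\le C .
\end{equation*}
By convexity, $u$ and $\nabla u$ are then uniformly bounded on compact subsets of $P^\circ$. In particular $y-2\nabla u(x)$ is bounded at $o$.

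Now $d(\partial_iu-\frac12y_i)=\vartheta_i+S_i\,dx^i$, with no summation. The integral of $S_i\,dx^i$ along a segment in the coordinates $x$ is at most $2\int n_i$ in absolute value. It remains to bound the integral of $\vartheta_i$ along such a segment. By taking differences, we may assume that it runs from a boundary point to an interior point $p$, in a direction $v$.

Choose $\xi\in\{(\pm1,0),(0,\pm1)\}$ with $\langle\xi,v\rangle>0$, and continue the segment by the forward orbit of $e^\xi$ from $p$. By Lemma \ref{lem-bdry}(4), this orbit converges to a zero of $e^\xi$, which lies on $\partial\Sigma$, and the integral of $\vartheta_i$ along it is bounded. The function $\langle\xi,x\rangle$ increases strictly along both pieces, since $e^\xi\langle\xi,x\rangle=H(\xi,\xi)$. So their union is a simple arc with both ends on $\partial\Sigma$. By Stokes' theorem, the integral of $\vartheta_i$ along it is at most $\int_\Sigma|d\vartheta_i|+\int_{\partial\Sigma}|\vartheta_i|$ in absolute value.
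\end{proof}

Fix $\varrho>0$ such that the closed disc of radius $4\varrho$ about $0$ lies in $P^\circ$.

\begin{corollary}\label{cor-u}
For every compact $P'\subset P^\circ$,
\begin{equation*}
\int_{P'}\tr G\,dx\le C(P'),\qquad\int_P|y|\,dx\le C,\qquad\langle x,y\rangle\ge4\varrho|y|-C .
\end{equation*}
\end{corollary}
\begin{proof}
The first bound follows from $G\le D^2u$ and the local bound on $\nabla u$. On a chord parallel to the $x^i$-axis, $\int|\partial_iu|$ is at most the sum of the values of $u$ at the ends. Hence $\int_P|\nabla u|\le C$, which gives the second bound. The third follows from $\langle\nabla u(x),x-x'\rangle\ge u(x)-u(x')\ge-C$ for $|x'|\le4\varrho$.
\end{proof}

We say that a function $f$, depending on $\omega'$, is {\it bounded in measure} if the $dx$-measure of $\{|f|>k\}$ tends to $0$ as $k\to\infty$, uniformly in $\omega'$.

\begin{lemma}\label{lem-meas}
Let $f\in C^\infty(\Sigma)$ satisfy $\int|\Delta'f|\,dx\le C$. Suppose that $f\le0$ either on a set of $dx$-measure at least $|P|/2$, or on a path whose image under $x$ has diameter at least $c$ and distance at least $c$ from $\partial P$. Then $f_+=\max(f,0)$ is bounded in measure.
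\end{lemma}
\begin{proof}
Let $f_k=\min(f_+,k)$. Then $\int|df_k|_{g'}^2dx=-\int f_k\Delta'f\,dx\le Ck$. For $t<1$, Corollary \ref{cor-u} and the Cauchy--Schwarz inequality give $\int_{tP}|\nabla_xf_k|\,dx\le C_t\sqrt k$.

For $t$ near $1$, there is a subset of $tP$ of area bounded below on which the integral of $f_k$ is at most $C_t\sqrt k$. This is clear in the first case. In the second, take the union of the chords of $tP$ which meet the path and are parallel to a suitable axis. The Poincar\'e inequality now gives $\int_{tP}f_k\,dx\le C_t\sqrt k$. So the measure of $\{f>k\}$ is at most $C_tk^{-1/2}+|P\setminus tP|$.
\end{proof}

\section{Almost-K\"ahler potentials on toric $4$-manifolds}\label{sec4}

A K\"ahler potential $\varphi$ satisfies $\Delta'\varphi=2-\tau$, and plurisubharmonicity bounds it from above. We construct a function with similar properties, first near the boundary and then in the interior.

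\subsection{A potential near the boundary}

\begin{lemma}\label{lem-ext}
There are a uniform $R_0$ and a bounded smooth function $\varphi_0$ on $\Sigma^\circ$ such that
\begin{equation*}
-C(1+|y|)\le\varphi_0\le C,\qquad\Delta'\varphi_0\le C-\tau+C\tau\,\mathbf 1_{D_{R_0}} .
\end{equation*}
\end{lemma}
\begin{proof}
In this proof, norms of forms and the operator $d^*$ refer to the Euclidean coordinates $y$. To {\it decay} means to be bounded by $Ce^{-c|y|}$. By Lemma \ref{lem-bdry}(1), the $\partial/\partial y_k$ are smooth vector fields on $\Sigma$ tangent to the edges. So the $1$-form $b$ defined by $d\theta_i=\theta_i\wedge b$, $i=1,2$, decays with all its derivatives.

Let $\beta=(x^i-z^i)\theta_i$. Then $|\beta|\le C$. Also $\beta$ is smooth on $\Sigma$, by (\ref{theta}) and because $\ell_a(x)/\ell_a(z)$ is smooth. The symmetry of $H$ and $K$ gives $dx^i\wedge\theta_i=dz^i\wedge\theta_i=0$, so
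\begin{equation*}
d\beta=\beta\wedge b .
\end{equation*}

{\it Step 1: the period.} We have $|\int d\beta|\le C$. Choose an edge, with adapted coordinates, and let $k(z^2)=K^{22}(0,z^2)$. The integral $\int dz^2/k$ diverges at both ends of the edge. So there are fixed functions $f_\pm(z^2)$, compactly supported in the open edge, with $1+f_\pm'\ge c$ and with $\pm\int f_\pm\,dz^2/k$ as large as we wish. Put
\begin{equation*}
\varpi=\chi(z^1)\frac{f(z^2)}{k(z^2)}\,dz^2 ,
\end{equation*}
where $\chi$ is a cut-off function with small support, equal to $1$ near $0$. Here $f$ is the convex combination of $f_\pm$ for which $\int d\varpi=\int d\beta$. The form $d\varpi$ has compact support in $\Sigma^\circ$. On the support of $\varpi$ we have $K=\diag(0,k)+O(\delta)$ and $e^i(\varpi(e^j))=\diag(0,kf')+O(\delta)$. So the symmetric part $K_1$ of $K^{ij}+e^i(\varpi(e^j))$ satisfies
\begin{equation}\label{K1}
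cK-C\delta I\le K_1\le CK\qquad\text{on }\Sigma^\circ.
\end{equation}

{\it Step 2: a primitive of $d(\beta-\varpi)$ which decays in $C^1$.} Let $\mathbb G=(1+dd^*+d^*d)^{-1}$ on $\R^2$. It acts by convolution with an exponentially decaying kernel and commutes with $d$ and $d^*$. It maps $L^\infty$ to $C^{1,1/2}$. It maps forms whose local $C^{0,1/2}$ norms decay to forms whose local $C^{2,1/2}$ norms decay. We have
\begin{equation*}
\beta=d\phi+\beta_1,\qquad\phi=d^*\mathbb G\beta,\qquad\beta_1=\mathbb G\beta+d^*\mathbb G\,d\beta .
\end{equation*}
Thus $\phi$ and $\beta_1$ are bounded in $C^{0,1/2}$, and $d\phi=\beta-\beta_1$ is bounded. In particular $\phi b$ decays in $C^1$. The $2$-form
\begin{equation*}
\zeta=d(\beta-\varpi-\phi b)=\beta_1\wedge b-\phi\,db-d\varpi
\end{equation*}
decays in $C^{0,1/2}$ and has integral zero. We have $\zeta=dd^*\mathbb G\zeta+\mathbb G\zeta$, where $\mathbb G\zeta=a\,dy_1\wedge dy_2$ decays in $C^2$ and has integral zero. Let $\bar a(y_2)=\int a\,dy_1$, and let $j\in C_c^\infty(\R)$ have integral $1$. Then
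\begin{equation*}
\gamma_1=\Big(\int_{-\infty}^{y_1}\big(a(t,y_2)-j(t)\bar a(y_2)\big)dt\Big)dy_2-j(y_1)\Big(\int_{-\infty}^{y_2}\bar a\Big)dy_1
\end{equation*}
is a primitive of $\mathbb G\zeta$ which decays in $C^1$. So $\gamma=\phi b+d^*\mathbb G\zeta+\gamma_1$ satisfies
\begin{equation*}
d\gamma=d(\beta-\varpi),\qquad|\gamma|+|\nabla\gamma|\le C\delta^{2\kappa},
\end{equation*}
for a uniform $\kappa\in(0,\frac12]$.

{\it Step 3: the potential.} Define $\varphi_1$ by $d\varphi_1=\beta-\varpi-\gamma$ and $\varphi_1(o)=0$. Then $|\varphi_1|\le C(1+|y|)$. Integration along rays in the coordinates $z$ shows that $\varphi_1$ is bounded, although not yet uniformly. We have $\Hs\varphi_1=H-K_1+O(\delta^{2\kappa})$, so by (\ref{K1})
\begin{equation}\label{hess}
-CK-C\delta^{2\kappa}I\le\Hs\varphi_1\le H-c_1K+C\delta^{2\kappa}I
\end{equation}
for a uniform $c_1>0$.

Take $\psi$ from Lemma \ref{lem-bdry}(3). The first inequality gives $\Delta(\varphi_1+C\psi)\ge-C$, for the fixed metric $g$, away from the spheres $z^{-1}(E_a)$. These have codimension $2$ and the function is bounded, so the inequality holds weakly on $M$. The $L^1(M,g)$ norm of $\varphi_1$ is uniformly bounded, so Green's formula gives $\varphi_1\le C$.

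For a small uniform $\epsilon$, the second inequality in (\ref{hess}) gives
\begin{equation*}
\Hs(\varphi_1-\epsilon\psi)\le H-\tfrac12c_1K+(C\delta^{2\kappa}-c\epsilon\delta^\kappa)I .
\end{equation*}
The last term is negative outside some $D_{R_0}$ and is at most $CK$ on $D_{R_0}$. Take the trace with $G$ and put $\varphi_0=2(\varphi_1-\epsilon\psi)/c_1$.
\end{proof}

\subsection{The correction in the interior}

\begin{lemma}\label{lem-convex}
For each vector $v\ne0$ there is a constant $C_v$ with the following property. For every $R$, there are $f\in C^\infty(\Sigma^\circ)$ and $n>0$ such that $|f-\langle v,y\rangle|\le C_v$ and $\Hs(e^{nf})>0$ on $D_R$.
\end{lemma}
\begin{proof}
Take $\xi\neq0$ with $\langle\xi,v\rangle=0$. By (\ref{theta}) and Lemma \ref{lem-bdry}(4), an orbit of $e^\xi$ satisfies $y(t)=y(0)+2t\xi+O(1)$. As in Corollary \ref{cor-u}, convexity gives $\langle z,y\rangle\ge4\varrho|y|-C$. So the increasing function $\langle\xi,z\rangle$ changes sign on each orbit. Hence each orbit crosses the open chord $\{\langle\xi,z\rangle=0\}$ exactly once, and transversally.

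Let $t$ be the flow time from this chord, and let $f_0$ be the value of $\langle v,y\rangle$ at the crossing point. The chord has direction $v$, so $df_0$ never vanishes. Moreover $e^\xi f_0=0$, and $f_0-\langle v,y\rangle$ is bounded on $\Sigma^\circ$.

Put $f=f_0+\epsilon e^{kt}$ and complete $\xi$ to a basis $\xi,\xi'$. If $\epsilon$ is small in terms of $k$ and $R$, then $|f-f_0|\le1$ on $D_R$, and the kernel of $(e^if)$ is spanned there by $\xi+\alpha\xi'$ with $|\alpha|\le C_R\,\epsilon ke^{kt}$. Since $\Hs f(\xi,\xi)=\epsilon k^2e^{kt}$, the value of $\Hs f$ on this vector is at least $\epsilon e^{kt}(k^2-C_Rk)$. This is positive for large $k$. Therefore $\Hs(e^{nf})=ne^{nf}\big(\Hs f+n(ef)^{\otimes2}\big)$ is positive on $D_R$ for large $n$.
\end{proof}

The same $f$ and $n$ work for nearby $J$. So, for given $v$ and $R$, finitely many choices suffice along a compact path.

\begin{proposition}\label{prop-pot}
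There is a bounded smooth function $\varphi$ on $\Sigma^\circ$ which is bounded in measure and satisfies $\varphi\le C$ and $\Delta'\varphi\le C-\tau$.
\end{proposition}
\begin{proof}
Let $0\le\eta\le1$ be a smooth function equal to $1$ on $D_{R_0}$ and supported in $D_{R_0+1}$. Solve
\begin{equation*}
\Delta'h=\bar c-\eta\tau,\qquad\max h=0,
\end{equation*}
on $M$, where $\bar c=|P|^{-1}\int\eta\tau\,dx\in(0,2]$. If $h$ is bounded in measure, then $\varphi=\varphi_0+Ch$ has the required properties, by Lemma \ref{lem-ext} and Corollary \ref{cor-u}. So it suffices to find a path as in Lemma \ref{lem-meas} on which $h\ge-C$.

{\it Step 1: a long path.} Let $h(p)=0$. Then $\Delta'h(p)\le0$, so $p\in D_{R_0+1}$. From a fixed finite set of nonzero vectors, choose $v$ with $|v+x(p)|\le\varrho$. Let $R>R_0+1$ and take $f,n$ from Lemma \ref{lem-convex}. Let $w$ be a multiple of $e^{nf}$ with $\Hs w\ge K$ on $D_R$, so that $\Delta'(h+w)>0$ there.

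By the maximum principle, the component of $p$ in $D_R\cap\{h+w>e^{-n}w(p)\}$ reaches $\partial D_R$. Let $\Gamma$ be a path in it from $p$ to a point $p'$ with $|y(p')|=R$. On $\Gamma$ we have $h\ge-\max_{D_R}w$. Since $h\le0$, we also have $f>f(p)-1$ on $\Gamma$. Hence $\langle v,y(p')\rangle\ge-C$, with $C$ {\it independent of $R$}. Together with Corollary \ref{cor-u}, this gives
\begin{equation*}
\langle x(p')-x(p),y(p')\rangle\ge(4\varrho R-C)-(\varrho R+C).
\end{equation*}
We now fix a uniform $R$ so large that $|x(p')-x(p)|\ge2\varrho$ follows.

{\it Step 2: the path cannot stay near $\partial P$.} Suppose that $x(\Gamma)$ lies within a small distance $\epsilon$ of $\partial P$. It is connected and has diameter at least $2\varrho$, so it runs along a definite portion of an edge, away from the vertices. Thus, in adapted coordinates, there is an interval $I$ with $|I|\ge c$ such that $[0,c]\times I$ lies in $P$ at distance at least $c$ from the other edges, and such that for every $x^2\in I$ the set $x(\Gamma)$ contains a point $(x^1,x^2)$ with $x^1\le C\epsilon$.

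By Proposition \ref{prop-u}, $\nabla u$ is bounded at these points, because $\Gamma\subset D_R$. It is also bounded on $\{c\}\times I$. Since $G_{11}\le\partial_1^2u$, we get
\begin{equation*}
\int_I\int_{C\epsilon}^cG_{11}\,dx^1dx^2\le C .
\end{equation*}
On the other hand, (\ref{ibp}) applied to smoothings of $(t-x^1)_+$ gives
\begin{equation*}
\int_{\{x^1=t\}}H^{11}dx^2\le C\,L_A\big((t-x^1)_+\big)\le Ct .
\end{equation*}
As $G_{11}H^{11}\ge1$, the Cauchy--Schwarz inequality yields $\int_IG_{11}(t,x^2)\,dx^2\ge c/t$. So $\log(1/\epsilon)\le C$.

Hence $x(\Gamma)$ contains a point at distance at least $\epsilon_0$ from $\partial P$, for a uniform $\epsilon_0\le\varrho$. Follow $\Gamma$ from this point until $x$ has moved by $\epsilon_0/2$. This is the required path.
\end{proof}

\subsection{The uniform estimate}
The two steps below are modelled on \cite{che-che}. The auxiliary Monge--Amp\`ere equation used there is replaced by a contact set argument of Alexandrov type, close in spirit to the envelope method of Guedj--Lu \cite{gue-lu}.

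\begin{proposition}\label{prop-osc}
If $f\in C^\infty(\Sigma)$ and $|\Delta'f|\le1+\tau$, then $\osc f\le C$. In particular $|F|\le C$.
\end{proposition}
\begin{proof}
We may assume that $0$ is a median of $f$ for $dx$. By symmetry, it is enough to bound $f$ from above. By Lemma \ref{lem-meas} and Proposition \ref{prop-pot}, the bounded function $Q=f-2\varphi$ is bounded in measure, and
\begin{equation*}
f\le Q+C,\qquad\Delta'Q\ge\tau-C .
\end{equation*}
For $v\in P^\circ$ let $B_v=\sum_a\ell_a(v)\log\ell_a=B_0+\langle v,y\rangle$, and put $Q_v=Q+\epsilon B_v$. By Lemma \ref{lem-bdry}(2), $\Delta'Q_v\ge-C$ for all small $\epsilon>0$. The function $Q_v$ tends to $-\infty$ at $\partial\Sigma$, so it attains its maximum $m(v)$. Let $S$ be the set of all maximum points of all the $Q_v$.

Define a smooth map $V:\Sigma^\circ\to\R^2$ by $dQ_0+\epsilon V^kdy_k=0$. At a maximum point of $Q_v$ we have $V=v$ and
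\begin{equation*}
0\le-(\Hs Q_v)^{ij}=\epsilon\,(e^iV^k)(e^jy_k).
\end{equation*}
The trace of this matrix with $G$ is at most $C$, so its determinant is at most $C\det H$. By Lemma \ref{lem-bdry}(1),
\begin{equation}\label{jac}
|\det(\partial V/\partial x)|\le C\epsilon^{-2}\ \text{ on }S,\qquad\text{and}\qquad V(S)=P^\circ .
\end{equation}

{\it Step 1.} By (\ref{jac}) and the area formula, $V(S\cap\{Q>k\})\ne P^\circ$ once $k$ is large in terms of $\epsilon$. Since $B_v\le C$, it follows that $m(v)\le C_\epsilon$ for at least one $v$. Hence
\begin{equation*}
f\le C_\epsilon+C\epsilon|\log\delta|,
\end{equation*}
with $C$ independent of $\epsilon$. By (\ref{lapF}), this applies to a fixed multiple of $F$ minus its median. That median is bounded above, because $e^F\le C\delta^{-1}(\tr H)^2$, while $\int|\log\delta|\,dx\le C$ by Corollary \ref{cor-u} and $\int\tr H\,dx=L_A(|x|^2/2)$. Taking $\epsilon$ small, we get $e^F\le C\delta^{-1/2}$. Therefore
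\begin{equation*}
\int|y|^3dx=\int|y|^3e^Fdz\le C .
\end{equation*}

{\it Step 2.} Return to a general $f$ and fix $\epsilon$. The function $m$ is convex. Wherever it is differentiable, $\nabla m(v)$ is the value of $\epsilon y$ at a maximum point of $Q_v$. So (\ref{jac}) gives $\int_P|\nabla m|^3dv\le C\int|y|^3dx\le C$. By Morrey's inequality $\osc m\le C$, and then $m\le C$ by Step 1. Taking $v=z(p)$, we obtain
\begin{equation*}
Q(p)\le m(z(p))-\epsilon\sum_a\ell_a(z(p))\log\ell_a(z(p))\le C .
\end{equation*}
The last assertion follows from (\ref{lapF}), since $F$ vanishes somewhere.
\end{proof}

\section{Higher order estimates}\label{sec5}

Now $dx$ is comparable to $dz$, the functions $\sigma$ and $\tau$ are comparable, and $\sigma\ge c$. We shall often use $|df|_g^2\le\sigma|df|^2_{g'}$. We follow the scheme of Chen--Cheng \cite{che-che}, with two changes. The $g$-Laplacian of the potential is not controlled, which forces a different weight in Lemma \ref{lem-Lp}. Also, torsion terms appear in Lemma \ref{lem-C2}.

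\begin{lemma}\label{lem-Lp}
For every $p<\infty$, we have $\|\sigma\|_{L^p}\le C_p$.
\end{lemma}
\begin{proof}
Let $\phi$ be the almost-K\"ahler potential of \cite{wei,twy}, defined by $\Delta'\phi=2-\tau$ and $\max\phi=0$. By Proposition \ref{prop-osc} it is uniformly bounded. For a small uniform $\epsilon$, (\ref{lapF}) shows that $k=\epsilon F^2-\phi$ satisfies $\Delta'k\ge2\epsilon|dF|_{g'}^2+\frac12\tau-C$. Let $\chi=\Lambda e^{k/4\epsilon}$. Then
\begin{equation*}
\Delta'\chi=\frac{\chi}{4\epsilon}\Big(\Delta'k+\frac{|dk|_{g'}^2}{4\epsilon}\Big)\ge|d\chi|_{g'}|dF|_{g'}+\frac{\chi}{4\epsilon}\Big(\epsilon|dF|_{g'}^2+\frac\tau2-C\Big).
\end{equation*}
Given $p\ge1$, take $\Lambda$ large. By (\ref{twy}), the function $v=e^\chi\sigma$ satisfies
\begin{equation}\label{logv}
\Delta'\log v\ge\frac{\Delta F}{\sigma}+|d\chi|_{g'}|dF|_{g'}+(p+1)|dF|_{g'}^2+\tau-C_p .
\end{equation}
Integrate against $v^pdx$. The left side gives $-p\int v^p|d\log v|_{g'}^2dx$. The first term on the right gives
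\begin{align*}
\int v^{p-1}e^{\chi+F}\Delta F\,dz&=-\int\frac{v^p}{\sigma}\big\langle(p-1)d\log v+d\chi+dF,\,dF\big\rangle_g\,dx\\
&\ge-\int v^p\Big(p|d\log v|_{g'}^2+|d\chi|_{g'}|dF|_{g'}+(p+1)|dF|^2_{g'}\Big)dx .
\end{align*}
So $\int v^p\tau\,dx\le C_p\int v^pdx$. Since $\tau$ is comparable to $v$, H\"older's inequality finishes the proof.
\end{proof}

\begin{lemma}\label{lem-moser}
Let $U>0$ be a smooth function and $Y$ a smooth vector field on $M$, with $\Delta'U\ge\dv_{g'}Y-C\sigma^3U$ and $|Y|_{g'}\le C\sigma^3U$. Then $\sup U\le C\|U\|_{L^1}$.
\end{lemma}
\begin{proof}
Testing with $U^{p-1}$, $p\ge2$, gives $\int|dU^{p/2}|_{g'}^2\le Cp^2\int\sigma^6U^p$. By Lemma \ref{lem-Lp} and H\"older's inequality, the left side controls $\|dU^{p/2}\|^2_{L^{12/7}(g)}$, and the right side is at most $Cp^2\|U\|^p_{L^{5p/4}}$. The embedding $W^{1,12/7}\subset L^3$ on $(M,g)$ yields $\|U\|^p_{L^{3p/2}}\le Cp^2\|U\|^p_{L^{5p/4}}$. Iteration gives $\sup U\le C\|U\|_{L^{5/2}}$, and the claim follows by interpolation.
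\end{proof}

\begin{lemma}\label{lem-C2}
We have $|dF|_{g'}\le C$ and $C^{-1}g\le g'\le Cg$.
\end{lemma}
\begin{proof}
We compute on $\Sigma^\circ$. Write $F_j=\partial_jF$, $V^i=e^iF$, $V=V^i\partial_i=F_ke^k$, $W^i_j=\partial_jV^i$ and $w=|dF|_{g'}^2=V^kF_k$. From $e^iV^k=e^kV^i+N^{ik}_lV^l$ we get
\begin{equation*}
e^iw=V(V^i)+N^{ik}_lV^lF_k+V^kH^{ij}F_{jk}.
\end{equation*}
Apply $\partial_i$ to the three terms. For the last one, we use the derivative along $V$ of $\Delta'F=H^{ij}F_{ij}+r^jF_j$. We find
\begin{align*}
\partial_i\big(V(V^i)\big)&=\tr W^2+V(\Delta'F),\\
\partial_i\big(N^{ik}_lV^lF_k\big)&=G_{ij}(e^jN^{ik}_l)V^lF_k+N^{ik}_lW^l_iF_k,\\
\partial_i\big(V^kH^{ij}F_{jk}\big)&=V(\Delta'F)-V(r^j)F_j+\big(e^jV^k-V(H^{jk})\big)F_{jk}.
\end{align*}
Since $e^jH^{lk}=e^lH^{jk}+N^{jl}_mH^{mk}$, the last term equals $|D^2F|_H^2+N^{jl}_mH^{mk}F_lF_{jk}$. Next we use $r=V+r_0$ and $V(w)=V(V^j)F_j+F_{jk}V^jV^k$. With $Z_{jk}=F_{jk}+\frac12F_jF_k$, we obtain
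\begin{align*}
e^{-F/2}\Delta'(e^{F/2}w)={}&\tr W^2+|Z|_H^2+2V(\Delta'F)+\tfrac12w\Delta'F-(e^kr_0^j)F_kF_j\\
&+G_{ij}(e^jN^{ik}_l)V^lF_k+N^{ik}_lW^l_iF_k+N^{jl}_mH^{mk}F_lZ_{jk}.
\end{align*}
In the last term, $F_{jk}$ could be replaced by $Z_{jk}$ because $N^{jl}_mF_jF_l=0$.

The components of $N^{ik}_l$ and $e^jN^{ik}_l$ are $O(\delta)$ and are skew in $i,k$. Since $\det K\ge c\delta$ and $c\delta I\le K\le CI$, both tensors are bounded for $|\cdot|_K$. Together with Lemma \ref{lem-bdry}(2) and (\ref{lapF}), this gives
\begin{equation*}
|N|_H^2+|eN|_H+|er_0|_H\le C\sigma^3,\qquad|\Delta'F|\le C\sigma .
\end{equation*}
The skew part of $e^kV^i=H^{kj}W^i_j$ is $\frac12N^{ki}_lV^l$, so $\tr W^2\ge|W|_H^2-C\sigma^3w$. Absorbing the terms linear in $W$ and $Z$, we find that $U=1+e^{F/2}w$ satisfies
\begin{align*}
\Delta'U&\ge2e^{F/2}V(\Delta'F)-C\sigma^3U\\
&=\dv_{g'}\big(2e^{F/2}(\Delta'F)\grad_{g'}F\big)-e^{F/2}(\Delta'F)(w+2\Delta'F)-C\sigma^3U .
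\end{align*}
By continuity this holds on $M$. As $\int w\,dx=-\int F\Delta'F\,dx\le C$, Lemma \ref{lem-moser} gives $w\le C$.

Finally, (\ref{twy}) gives
\begin{equation*}
\Delta'\sigma\ge\Delta F-C\sigma^2=\dv_{g'}(\grad_gF)-|dF|_g^2-C\sigma^2 .
\end{equation*}
Here $|dF|_g^2\le\sigma w$ and $|\grad_gF|_{g'}^2\le\sigma^2w$. Lemma \ref{lem-moser} with $U=\sigma$ bounds $\sigma$, and hence $\tau$.
\end{proof}

We parametrize $\mathcal A_J$ by a variant of the potentials of \cite{wei,lej2}. Since $b^+=1$, the $g$-harmonic self-dual forms are the multiples of $\omega$. So for each invariant function $f$ there is a unique exact $2$-form $E_J(f)$ whose self-dual part is $-(dJdf)^{J,-}$. The form $(dJdf)^{J,-}$ is a contraction of $df$ with the Nijenhuis tensor. By the ellipticity of $d^*+d^+$, the operator $E_J$ therefore has order one on H\"older and Sobolev spaces. It depends smoothly on $J$, because the kernel and cokernel of $d^*+d^+$ do not change. Put
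\begin{equation*}
\omega_f=\omega+dJdf+E_J(f).
\end{equation*}
This form is closed and $J$-invariant, and $\tr_\omega\omega_f=2+\Delta f$. Every $\omega'\in\mathcal A_J$ equals $\omega_f$, where $f$ is determined up to a constant by $\Delta f=\sigma-2$.

\begin{proposition}\label{prop-compact}
The solutions of {\rm(\ref{main})} satisfy $g'\ge cg$ and $\|\omega'\|_{C^k}\le C_k$ for all $k$.
\end{proposition}
\begin{proof}
Write $\omega'=\omega_f$ with $\int f\,\omega^2=0$. By Lemma \ref{lem-C2}, $\Delta f$ is bounded, so $f$ is bounded in $C^{1,1/2}$. Hence $\chi=\omega+E_J(f)^{J,+}$ is bounded in $C^{0,1/2}$, and so is $F$. We have
\begin{equation}\label{MA}
\big(\chi+(dJdf)^{J,+}\big)^2=e^F\omega^2,\qquad\chi+(dJdf)^{J,+}>0 .
\end{equation}
For this equation on a compact almost-hermitian manifold, \cite[Theorem 1.1]{twwy} bounds $f$ in $C^{2,\alpha}$, for some $\alpha>0$, in terms of $\sup|f|$, $\sup\Delta f$ and H\"older norms of $\chi$ and $F$.

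Suppose that $f$ is bounded in $C^{k+2,\alpha}$, $k\ge0$. Then $\omega'$ is bounded in $C^{k,\alpha}$, while $\chi$ and $x$ are bounded in $C^{k+1,\alpha}$. The Schauder estimates for (\ref{ricci}) bound $F$ in $C^{k+2,\alpha}$. Differentiating (\ref{MA}) then bounds $f$ in $C^{k+3,\alpha}$.
\end{proof}

\section{Main Theorems}\label{sec6}

\begin{proposition}\label{prop-deg}
Let $(J_t,A_t,q_t)$, $t\in[0,1]$, be a smooth path, with $(P,A_t)$ uniformly K-stable for a fixed $\lambda$ and $q_t\in P^\circ$. Suppose that $J_0$ is integrable, that $(\omega,J_0)$ has scalar curvature $A_0(z)$, and that $q_0=0$. Then the set $\mathcal Z$ of pairs $(t,\omega')$, with $\omega'\in\mathcal A_{J_t}$ solving {\rm(\ref{main})} for $(A_t,q_t)$, is compact in the $C^\infty$ topology. For small $t$ it is a smooth family through $(0,\omega)$. The connected component of $(0,\omega)$ in $\mathcal Z$ projects onto $[0,1]$.
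\end{proposition}
\begin{proof}
Compactness follows from Proposition \ref{prop-compact}. Extend $A_t$ smoothly to $\R^2$ and fix a large $k$. Let $W_T^k$ be the Sobolev space of invariant functions with $k$ derivatives in $L^2$. Let $\mathcal U\subset[0,1]\times W^{k+4}_T$ be the open set where the form $\omega_f$, defined using $J_t$, is positive. Consider the smooth map
\begin{equation*}
\Psi:\mathcal U\to W_T^k,\qquad\Psi(t,f)=s'-A_t(x)+\int_Mf\,\omega^2+\langle x(o)-q_t,x\rangle ,
\end{equation*}
where $s'$ and $x$ belong to $(\omega_f,J_t)$. By (\ref{ricci}), and since $E_{J_t}$ has order one, $\partial\Psi/\partial f$ is $-\Delta'^2$ plus a compact operator. So it is Fredholm of index $0$.

The zeros of $\Psi$ are smooth, by the bootstrap in Proposition \ref{prop-compact}. By (\ref{ibp}), $s'-A_t(x)$ is orthogonal in $L^2(dx)$ to the affine functions of $x$. So at a zero of $\Psi$ the remaining affine terms vanish separately. Thus $\Psi^{-1}(0)$ is identified with $\mathcal Z$.

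At $t=0$ we use the standard uniqueness argument for toric K\"ahler metrics \cite{gua,don02}. Here $d\theta_i=0$, so $G=D^2u$ and $K^{-1}=D^2u_0$ for functions $u,u_0$ on $P$ with smooth difference. The map $\nabla u(x)-\nabla u_0(z)$ is constant on $\Sigma^\circ$. Applying (\ref{ibp}) to $u-u_0$ for both metrics gives
\begin{equation*}
\int_P\tr\Big(\big((D^2u)^{-1}-(D^2u_0)^{-1}\big)\big(D^2u-D^2u_0\big)\Big)=0 .
\end{equation*}
The integrand is negative wherever $D^2u\ne D^2u_0$, so $u-u_0$ is affine. Since $x(o)=0$, we get $x=z$. Hence $H=K$ and $f=0$.

Next let $f$ lie in the kernel of $\partial\Psi/\partial f$ at $(0,0)$. The variation of $x$ is $K\nabla f$, and that of $u$ is $-f$ up to an affine function. So the variation of $H$, as a function on $P$, is $K(D^2f)K$. As above, the affine terms vanish separately, which gives $\int f\,\omega^2=0$ and $\nabla f(o)=0$. The variation of (\ref{ibp}), tested on $f$, gives $\int|D^2f|_K^2=0$. So $f=0$, and $\partial\Psi/\partial f$ is invertible at $(0,0)$. With compactness, this proves the statement for small $t$.

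Suppose that the component of $(0,0)$ misses $\{t=1\}$. Since $\mathcal Z$ is compact, this component lies in an open and closed subset $\mathcal Z'$ of $\mathcal Z$ which also misses $\{t=1\}$. Fredholm maps are locally proper. So $\mathcal Z'$ has an open neighbourhood $\mathcal V$ whose closure lies in $\mathcal U$, misses $\{t=1\}$ and $\mathcal Z\setminus\mathcal Z'$, and is mapped properly by $\Psi$. By the Sard--Smale theorem \cite{sma}, there are regular values arbitrarily close to $0$. The preimage in $\mathcal V$ of a sufficiently small one is a compact $1$-manifold with exactly one boundary point, which lies over $t=0$. This is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Necessity is Proposition \ref{prop-nec}. Conversely, let $(P,A)$ be uniformly K-stable and $q\in P^\circ$. By Delzant's construction there is an integrable $J_0\in AK_\omega^T$. Let $A_0(z)$ be its scalar curvature, so that $(P,A_0)$ is uniformly K-stable by Proposition \ref{prop-nec}. Join $J_0$ to $J$ in the contractible space $AK^T_\omega$, and put $A_t=(1-t)A_0+tA$ and $q_t=tq$. Proposition \ref{prop-deg} gives a solution $\omega'_q\in\mathcal A_J$ of (\ref{main}). Moser's Lemma turns it into the required structure $\tilde J_q\in AK^T_\omega$.
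\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
By Proposition \ref{prop-nec}, $(P,A_P)$ is uniformly K-stable, so the preceding proof gives (1). For (2), apply Proposition \ref{prop-deg} with $A_t=A_P$ and $q_t=0$. The Moser diffeomorphism, constructed with the $g_0$-coexact primitive of $\omega'-\omega$, depends smoothly on $\omega'$.

For (3), take $A=A_P$ and suppose that $\tilde J_q$ and $\tilde J_{q'}$ are related by an equivariant symplectomorphism. We get an equivariant automorphism of $(M,J)$ which carries $\omega'_q$ to $\omega'_{q'}$, and so intertwines their moment maps. It induces a diffeomorphism $\phi$ of $\Sigma^\circ$ preserving $e^1$ and $e^2$. Write the Nijenhuis tensor as
\begin{equation*}
N_J(X_1,X_2)=\sum_k(a_kX_k+b_kJX_k).
\end{equation*}
The function $n=\sum(a_k^2+b_k^2)$ is $\phi$-invariant and is not identically zero. Since $K\ge c\delta I$ and $\det K\le C\delta$, we have $n\le C|N_J|_g^2$.

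Over the interior of an edge, the isotropy circle acts on $TM$ with weights $1$ and $0$, and on $\overline{\Lambda^2_{\mathbb C}TM}$ with weight $-1$. So $N_J$ vanishes there. Hence $n$ tends to $0$ at $\partial\Sigma$, and its maximum set is a compact $\phi$-invariant subset of $\Sigma^\circ\cong\R^2$. By Brouwer's theorem \cite{bro}, an orientation-preserving homeomorphism of the plane with a bounded orbit has a fixed point. A diffeomorphism preserving a frame and a point is the identity. So $\phi=\mathrm{id}$, and evaluating the moment maps at $o$ gives $q=q'$.

Finally, suppose that $\tilde J_q$ and $\tilde J_{q'}$ are related by an arbitrary symplectomorphism. By the conjugacy of maximal tori in the compact group of automorphisms of $(\omega,\tilde J_q)$, we may assume that it normalizes $T$. It then induces one of the finitely many affine symmetries of $P$. For given $q$, each symmetry occurs for at most one $q'$, by the equivariant case. So the $\tilde J_q$ fall into uncountably many classes.
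\end{proof}

\subsection{Tori of smaller dimension}\label{examples}

\begin{proof}[Proof of Theorem \ref{th3}]
In each case we give a path of blow-ups on which a fixed class is K\"ahler. We choose a smooth family of invariant K\"ahler forms in this class, beginning with an extremal one. The equivariant Moser Lemma then produces the path $J_t\in AK^T_\omega$. If $J_1$ is equivariantly diffeomorphic to an extremal element of $AK_\omega^T$, then $(M,J_1)$ carries an extremal K\"ahler form $\omega_1$ equivariantly diffeomorphic to $\omega$. We must exclude this.

{\it The case $r=1$.} Let $T=S^1$ rotate the second factor of $\mathbb{CP}^1\times\mathbb{CP}^1$, where both factors are round of area $2\pi$. The moment map has image $[0,1]$. Blow up three points $(p_j,0)$, $j=1,2,3$, of the minimum and one point $(p_4,\infty)$ of the maximum. Give the exceptional curves the areas $2\pi\epsilon a_j$, where $(a_j)=(1,1,1,2)$ and $\epsilon$ is small and rational. The isolated fixed points lie at the levels $\epsilon,\epsilon,\epsilon,1-2\epsilon$. No three vertices of a convex polygon are collinear, so $T$ is maximal in $Ham(M,\omega)$.

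At $t=0$, view the $p_j$ on the unit sphere in $\R^3$. Let $p_4$ be the north pole, and let $p_1,p_2,p_3$ form an equilateral triangle at height $-2/3$. Then $\sum a_jp_j=0$, the $p_j$ span $\R^3$, and no nonzero rotation field vanishes at all of them. These are the balancing, genericity and general position conditions of Arezzo--Pacard--Singer \cite{aps} for the group $T$. By their theorem, the class contains a $T$-invariant extremal metric for small $\epsilon$.

Now move $p_4$ to $p_1$. At $t=1$, the point $p_1$ carries weight $3$ out of $5$. So the weighted configuration is Chow-unstable for the group $SL_2(\mathbb C)$ of the first factor, which commutes with $T$. For small rational $\epsilon$ the class then contains no extremal metric \cite{sto,del}. Indeed, by Stoppa's expansion the resulting $T$-equivariant test configuration has Futaki invariant $-c\epsilon+O(\epsilon^2)$, with $c>0$. The correction relative to $T$ is $O(\epsilon^2)$, because the Futaki invariant of $T$ and the inner product of the two actions both vanish at $\epsilon=0$. So the obstruction of \cite{sze} applies.

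It remains to see that $[\omega_1]=[\omega]$. The moment map of $\omega_1$ has the same critical levels as that of $\omega$, and its minimal sphere has the same area. It increases strictly along the chain of spheres over $p_1$, which contains two isolated fixed points. So each fixed point has the same level for $\omega_1$ as for $\omega$. These levels determine the areas of all components of the fibres. Together with the minimal sphere, these components generate $H_2(M)$.

{\it The case $r=0$.} Let $Y$ be the Jacobian of a curve $\Theta$ of genus $2$, chosen with Picard number $1$, so that $\Theta\subset Y$ and $\Theta^2=2$. Let $M$ be the blow-up of $Y$ at $k=m^4$ points, and let $L=\Theta-\epsilon\sum E_i$, where the $E_i$ now denote the exceptional curves. Since $b^+(M)=3$, there is no hamiltonian circle action \cite{kar}. So extremal metrics have constant scalar curvature.

By Arezzo--Pacard \cite{are-pac}, the class $\Theta-\eta E$ on the blow-up of $Y$ at $0$ contains a constant scalar curvature metric for all $\eta$ in some interval $(0,\eta_0)$. Pull it back by multiplication by $m$, which multiplies the class $\Theta$ by $m^2$. This gives such a metric in $L$, on the blow-up at the $m$-torsion points, whenever $\epsilon<\eta_0/m^2$. Fix $m\ge2$ with $2/k<\eta_0/m^2$.

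Next place the $k$ points on $\Theta$, and let $Z=\Theta-\sum E_i$ be its proper transform. Then $L=\epsilon Z+(1-\epsilon)\Theta$ and $L\cdot Z=2-k\epsilon$. By Nakai's criterion, $L$ is ample for $0<\epsilon<2/k$, and so is $L-cZ$ for $0<c<\epsilon$. By Ross--Thomas \cite{ros-tho}, a constant scalar curvature metric in the rational class $L$ forces, for such $c$,
\begin{equation*}
-\frac{K_M\cdot L}{L^2}\le\frac{3\big(2L\cdot Z-c(K_M\cdot Z+Z^2)\big)}{2c\,(3L\cdot Z-cZ^2)} .
\end{equation*}
Take $c=1/k$ and let $\epsilon\uparrow2/k$. The left side tends to $-k/(k-2)$ and the right side to $-3k/(k-2)$. So the inequality fails for some rational $\epsilon<2/k$, which we fix. Ampleness of $L$ is a Zariski-open condition on the irreducible space of configurations. Hence the two configurations are joined by a path along which $L$ is ample.

It remains to see that $[\omega_1]=L$. The $E_i$ generate the spherical classes, so a diffeomorphism permutes them up to sign. By positivity, $[\omega_1]=\alpha-\epsilon\sum E_i$, where $\alpha$ is an integral $(1,1)$-class on $Y$ with $\alpha^2=2$. Thus $\alpha=\pm\Theta$, and positivity gives $\alpha=\Theta$.
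\end{proof}

\begin{thebibliography}{99}

\bibitem{acgt} V. Apostolov, D. M. J. Calderbank, P. Gauduchon {\&} C. W. T{\o}nnesen-Friedman, {\it Hamiltonian 2-forms in K\"ahler geometry, II: Global classification}, J. Differential Geom. {\bf 68} (2004), 277--345.
\bibitem{are-pac} C. Arezzo {\&} F. Pacard, {\it Blowing up and desingularizing constant scalar curvature K\"ahler manifolds}, Acta Math. {\bf 196} (2006), 179--228.
\bibitem{aps} C. Arezzo, F. Pacard {\&} M. Singer, {\it Extremal metrics on blowups}, Duke Math. J. {\bf 157} (2011), 1--51.
\bibitem{bro} L. E. J. Brouwer, {\it Beweis des ebenen Translationssatzes}, Math. Ann. {\bf 72} (1912), 37--54.
\bibitem{cls1} B. Chen, A.-M. Li {\&} L. Sheng, {\it Uniform K-stability for extremal metrics on toric varieties}, J. Differential Equations {\bf 257} (2014), 1487--1500.
\bibitem{cls2} B. Chen, A.-M. Li {\&} L. Sheng, {\it Extremal metrics on toric surfaces}, Adv. Math. {\bf 340} (2018), 363--405.
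\bibitem{che-che} X. Chen {\&} J. Cheng, {\it On the constant scalar curvature K\"ahler metrics, I and II}, J. Amer. Math. Soc. {\bf 34} (2021), 909--936 and 937--1009.
\bibitem{del} A. Della Vedova, {\it CM-stability of blow-ups and canonical metrics}, preprint, arXiv:0810.5584.
\bibitem{don97} S. K. Donaldson, {\it Remarks on gauge theory, complex geometry and 4-manifold topology}, in Fields Medallists' Lectures, World Scientific (1997), 384--403.
\bibitem{don02} S. K. Donaldson, {\it Scalar curvature and stability of toric varieties}, J. Differential Geom. {\bf 62} (2002), 289--349.
\bibitem{don06} S. K. Donaldson, {\it Two-forms on four-manifolds and elliptic equations}, Nankai Tracts Math. {\bf 11}, World Scientific (2006), 153--172.
\bibitem{don09} S. K. Donaldson, {\it Constant scalar curvature metrics on toric surfaces}, Geom. Funct. Anal. {\bf 19} (2009), 83--136.
\bibitem{fuj} A. Fujiki, {\it Moduli space of polarized algebraic manifolds and K\"ahler metrics}, Sugaku Expositions {\bf 5} (1992), 173--191.
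\bibitem{fuj-sch} A. Fujiki {\&} G. Schumacher, {\it The moduli space of extremal compact K\"ahler manifolds and generalized Weil--Petersson metrics}, Publ. Res. Inst. Math. Sci. {\bf 26} (1990), 101--183.
\bibitem{gua} D. Guan, {\it On modified Mabuchi functional and Mabuchi moduli space of K\"ahler metrics on toric bundles}, Math. Res. Lett. {\bf 6} (1999), 547--555.
\bibitem{gue-lu} V. Guedj {\&} C. H. Lu, {\it Quasi-plurisubharmonic envelopes 1: Uniform estimates on K\"ahler manifolds}, arXiv:2106.04273.
\bibitem{he} W. He, {\it On Calabi's extremal metric and properness}, Trans. Amer. Math. Soc. {\bf 372} (2019), 5595--5619.
\bibitem{kar} Y. Karshon, {\it Periodic Hamiltonian flows on four-dimensional manifolds}, Mem. Amer. Math. Soc. {\bf 141} (1999), no. 672.
\bibitem{leb-sim} C. LeBrun {\&} S. R. Simanca, {\it Extremal K\"ahler metrics and complex deformation theory}, Geom. Funct. Anal. {\bf 4} (1994), 298--336.
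\bibitem{leg} E. Legendre, {\it A note on extremal toric almost K\"ahler metrics}, arXiv:1811.05693.
\bibitem{lej1} M. Lejmi, {\it Extremal almost-K\"ahler metrics}, Internat. J. Math. {\bf 21} (2010), 1639--1662.
\bibitem{lej2} M. Lejmi, {\it Stability under deformations of extremal almost-K\"ahler metrics in dimension 4}, Math. Res. Lett. {\bf 17} (2010), 601--612; arXiv:1004.3747.
\bibitem{lej3} M. Lejmi, {\it Stability under deformations of Hermite--Einstein almost K\"ahler metrics}, Ann. Inst. Fourier {\bf 64} (2014), 2251--2263.
\bibitem{ros-tho} J. Ross {\&} R. Thomas, {\it An obstruction to the existence of constant scalar curvature K\"ahler metrics}, J. Differential Geom. {\bf 72} (2006), 429--466.
\bibitem{sma} S. Smale, {\it An infinite dimensional version of Sard's theorem}, Amer. J. Math. {\bf 87} (1965), 861--866.
\bibitem{sto} J. Stoppa, {\it Unstable blowups}, J. Algebraic Geom. {\bf 19} (2010), 1--17.
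\bibitem{sze} G. Sz\'ekelyhidi, {\it Extremal metrics and K-stability}, Bull. Lond. Math. Soc. {\bf 39} (2007), 76--84.
\bibitem{twwz} Q. Tan, H. Wang, K. Wang {\&} Z. Zhang, {\it On the $\mathcal D_J^+$ operator on higher-dimensional almost K\"ahler manifolds}, preprint, arXiv:2503.14101.
\bibitem{twwy} V. Tosatti, Y. Wang, B. Weinkove {\&} X. Yang, {\it $C^{2,\alpha}$ estimates for nonlinear elliptic equations in complex and almost complex geometry}, Calc. Var. Partial Differential Equations {\bf 54} (2015), 431--453.
\bibitem{twy} V. Tosatti, B. Weinkove {\&} S.-T. Yau, {\it Taming symplectic forms and the Calabi--Yau equation}, Proc. Lond. Math. Soc. (3) {\bf 97} (2008), 401--424.
\bibitem{wei} B. Weinkove, {\it The Calabi--Yau equation on almost-K\"ahler four-manifolds}, J. Differential Geom. {\bf 76} (2007), 317--349.

\end{thebibliography}
\end{document}
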